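\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\OA{{\mathcal O}_A}
\def\Oalg{{\mathcal O}_A^{alg}}
\def\FA{{\mathcal F}_A}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\eps{\varepsilon}
\def\Tr{{\rm Tr}}
\def\Ad{{\rm Ad}\,}
\newcommand{\cf}{{\it cf.\/}\ }
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\par\noindent$\diamond$\par\medskip}

\begin{document}

\title{Flexibility and rigidity of the dynamical spectral triple at arithmetic infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
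\maketitle

\begin{abstract}
Consani and Marcolli attached a spectral triple $(\OA,\cH,D)$ to a Schottky uniformization of a curve of genus $g\geq 2$, provided that the limit set has Hausdorff dimension less than one. They asked whether it determines the curve. We show that the triple exists for every Schottky group, and that every odd $K$-homology class of the Cuntz--Krieger algebra $\OA$ is obtained by changing only the sign of $D$. We then classify these triples up to unitary equivalence. Over the ${\rm C}^*$-algebra $\OA$ the genus is the only invariant, even if one keeps track of the subspace that carries the Archimedean cohomology. Over the dense subalgebra generated algebraically by the Cuntz--Krieger partial isometries, the triple is a complete invariant of the Schottky group with its generators and its Patterson--Sullivan measure, up to conformal or anticonformal conjugacy. In this second form it determines the curve up to complex conjugation, at every Archimedean place.
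\end{abstract}

\tableofcontents

\section{Introduction.}

This paper determines how much of an algebraic curve is retained by the noncommutative space that Consani and Marcolli \cite{CM} attached to its fiber at an Archimedean place.

Let $X$ be a smooth projective curve of genus $g\geq 2$ over a number field. At an Archimedean place it gives a Riemann surface, which can be uniformized by a Schottky group $\Gamma$ with limit set $\Lambda$. Manin \cite{Man} described the fiber at infinity through the hyperbolic handlebody of $\Gamma$. Building on this, \cite{CM} represents the Cuntz--Krieger algebra $\OA={\rm C}(\Lambda)\rtimes\Gamma$ on the sum $\cH$ of two copies of $L^2(\Lambda,\mu)$, with $\mu$ the Patterson--Sullivan measure. The filtration by word length defines a Dirac operator $D$. Theorem 6.6 of \cite{CM} states that $(\OA,\cH,D)$ is a spectral triple, the {\em dynamical spectral triple}, when the Hausdorff dimension $\delta$ of $\Lambda$ is less than one. The local Euler factor is computed by $D$ on a subspace $\cV$ that models the Archimedean cohomology. The condition on $\delta$ is available at real places where the curve is orthosymmetric, and these are the places treated there. The same paper observes that the $K$-homology class is degenerate (Remark 6.3) and asks whether the curve can be recovered from the noncommutative data (\S 6.3).

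Several later works bear on these points. Cornelissen, Marcolli, Reihani and Vdovina \cite{CMRV} extended the construction to groups acting on trees, keeping the condition $\delta<1$ in the Kleinian case. Gerontogiannis and Mesland \cite{GeMe} obtained bounded commutators for all convex cocompact Kleinian groups, using a different, positive operator. Goffeng and Mesland \cite{GoMe} represented every odd $K$-homology class of a Cuntz--Krieger algebra by a spectral triple built on the groupoid (see also \cite{GGM}). Cornelissen and Marcolli \cite{CoMa} recovered the Riemann surface from the zeta functions of a triple over the commutative algebra ${\rm C}(\Lambda)$. In their theorem the algebras of the two surfaces being compared are first identified through the chosen generators. To our knowledge, the isomorphism problem for the dynamical spectral triple, where no such identification is given, has remained open. We solve it here.

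In Section \ref{sec2} we remove the condition on $\delta$ and show that each class in $K^1(\OA)$ is represented by an operator $D_Y$ that has the same absolute value as $D$ and agrees with $D$ on the Archimedean cohomology (Theorem \ref{existence}). This is the more elementary part of the paper. It rests on the fact that, in a suitable basis, the generators of $\OA$ are exponentially close to operators that do not depend on $\Gamma$.

Our main result is Theorem \ref{flex} with its Corollary \ref{genus}: {\em any two dynamical spectral triples $(\OA,\cH,D)$ of the same genus are unitarily equivalent}. The equivalence can be chosen to respect $\cV$, and the same holds for each nondegenerate operator $D_Y$. Thus, for the triple as it appears in Theorem 6.6 of \cite{CM}, the question has a negative answer. The triple determines neither the curve, nor its periods, nor $\delta$. If $D$ is omitted, the equivalence follows from the homogeneity theorem of Kishimoto, Ozawa and Sakai \cite{KOS}. The difficulty is to preserve infinitely many eigenspaces of $D$ exactly. Section \ref{sec3} proves a homogeneity theorem that does so.

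In Section \ref{sec5} we prove the opposite result for the dense subalgebra $\Oalg$ generated algebraically by the Cuntz--Krieger partial isometries. Two triples $(\Oalg,\cH,D)$ are unitarily equivalent if and only if a conformal or anticonformal automorphism of $\P^1(\C)$ matches the two sets of Schottky generators and the two measures (Theorem \ref{rigid}). The same is true if one retains $\OA$ together with its subalgebra ${\rm C}(\Lambda)$. In either of these forms the question has a positive answer. The last section lists two questions that we leave open.

\subsection{Preliminary notions and notation}

Let $\Gamma\subset{\rm PSL}(2,\C)$ be a Schottky group of rank $g\geq 2$, and let $\Sigma$ be the set of its $g$ Schottky generators and their inverses. There are open Jordan discs $\Delta_a$, $a\in\Sigma$, with disjoint closures, such that $a$ maps the complement of $\overline{\Delta}_{a^{-1}}$ onto $\Delta_a$. By a {\em word} we mean a nonempty reduced word in $\Sigma$. The limit set $\Lambda$ is identified with the space of infinite reduced words. The {\em cylinder} $\Lambda(w)$ consists of those that begin with $w$, and $\chi_w$ is its characteristic function.

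Fix a Hermitian form $q$ on $\C^2$ that is positive on the lines belonging to $\Lambda$. Representing points by vectors and elements of $\Gamma$ by matrices of determinant one, put
$$ |\gamma'|(x)=\frac{q(x)}{q(\gamma x)},\qquad d(x,y)=\frac{|\det(x,y)|}{\sqrt{q(x)q(y)}}. $$
This covers both the spherical and the Euclidean normalizations. We have
\begin{equation}\label{mvt}
d(\gamma x,\gamma y)^2=|\gamma'|(x)\,|\gamma'|(y)\,d(x,y)^2 .
\end{equation}
The dimension $\delta$ is positive, and there is a unique probability measure $\mu$ on $\Lambda$ with $\mu(\gamma Z)=\int_Z|\gamma'|^\delta d\mu$ for all $\gamma$ and all Borel sets $Z$ (\cf \cite{Su1}). Replacing $q$ by $q_1$ multiplies $\mu$ by a constant times $(q/q_1)^\delta$. We call $(\Gamma,\Sigma,\mu)$ a {\em Schottky datum}.

Let $A_{ab}=1$ for $b\neq a^{-1}$ and $A_{ab}=0$ otherwise. The algebra $\OA$ is the universal ${\rm C}^*$-algebra on partial isometries $S_a$ whose range projections $\chi_a=S_aS_a^*$ satisfy
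$$ \sum_a\chi_a=1,\qquad S_a^*S_a=1-\chi_{a^{-1}}. $$
It is simple \cite{CK}, so its unital representations are faithful and their images contain no nonzero compact operator. It is also the reduced crossed product ${\rm C}(\Lambda)\rtimes\Gamma$ (\cf \cite{Spi} and \cite[Theorem 6.2]{CM}). If $T_\gamma$ are the canonical unitaries and $S_w$ is the product of the $S_a$ along $w$, then $S_a=\chi_aT_a$, $T_a=S_a+S_{a^{-1}}^*$ and $\chi_w=S_wS_w^*$.

The $*$-algebra $\Oalg$ generated by the $S_a$ consists of the finite sums $\sum T_\gamma\phi_\gamma$ with $\phi_\gamma$ locally constant. The AF algebra $\FA$ is the closed span of the $S_uS_v^*$ with $|u|=|v|\geq k$, for any fixed $k$. It contains ${\rm C}(\Lambda)$, and in particular the increasing sequence of projections
$$ p_k=1-\sum_{a\in\Sigma}\chi_{a^k}. $$

Let $\nu$ be a probability measure on $\Lambda$ with $\nu(\gamma Z)=\int_ZJ_\gamma\,d\nu$ for positive continuous functions $J_\gamma$. It has full support, because the action is minimal. We write $\nu(w)=\nu(\Lambda(w))$. The representation $\pi_\nu$ of $\OA$ on $\cL=L^2(\Lambda,\nu)$ lets functions act by multiplication and $T_\gamma$ by $\phi\mapsto J_{\gamma^{-1}}^{1/2}\,\phi\circ\gamma^{-1}$. We omit $\pi_\nu$ from the notation when no confusion can arise.

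Let $\cP_n$ be the space of functions of the first $n$ letters, for $n\geq1$, with $\cP_0=0$ and $\cP=\cup_n\cP_n$. Let $E_n$ be the projection onto $\cP_n\ominus\cP_{n-1}$. Set
\begin{equation}\label{triple}
N=\sum_{n\geq1}nE_n,\qquad \cH=\cL\oplus\cL,\qquad D=N\oplus(1-N),
\end{equation}
with $\OA$ acting diagonally on $\cH$. Let $\cV\subset\cL$ be the span of the vectors $E_n\chi_{a^n}$, for $a\in\Sigma$ and $n\geq1$. For $\nu=\mu$ these are the data of \cite[\S\S 5--6]{CM}, where the filtration is numbered from $0$ rather than from $1$.

A {\em spectral triple} consists of a unital $*$-algebra of bounded operators and a self--adjoint operator $D$ with compact resolvent, such that a norm dense $*$-subalgebra preserves the domain of $D$ and has bounded commutators with $D$. It is {\em regular} if the algebra and its commutators with $D$ lie in the domain of all powers of $[|D|,\cdot\,]$. A {\em unitary equivalence} of two triples is a unitary that intertwines the Dirac operators and conjugates one algebra onto the other. All Hilbert spaces are complex and separable.

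\section{Dynamical spectral triple for all Schottky groups.}\label{sec2}

In this section we isolate the property of the Patterson--Sullivan measure that the construction needs. We then describe $\pi_\nu$ up to exponentially small errors, which gives the spectral triple and its $K$-homology class.

\subsection{H\"older measures}

\begin{defn}
A measure $\nu$ as above is {\em H\"older} if there are $C>0$ and $\theta<1$ such that, for all $a\in\Sigma$ and all words $w$, the oscillation of $\log J_a$ on $\Lambda(w)$ is at most $C\theta^{|w|}$.
\end{defn}

This condition refers only to the action of the free group on infinite words. The uniform measure $\nu_0(w)=(2g)^{-1}(2g-1)^{1-|w|}$ is H\"older, since its functions $J_a$ are locally constant.

\begin{lem}\label{PSholder}
The Patterson--Sullivan measure of every Schottky datum is H\"older.
\end{lem}

\begin{pf}
For $b\neq a^{-1}$, the holomorphic map $a:\Delta_b\to\Delta_a$ has relatively compact image. By the Schwarz lemma, these finitely many maps contract Poincar\'e distances by a common factor $\theta<1$. Hence $\Lambda(a_1\ldots a_n)=a_1\cdots a_{n-1}\Lambda(a_n)$ has Poincar\'e diameter $O(\theta^n)$ in $\Delta_{a_1}$. It lies in the compact subset $\Lambda(a_1)$ of that disc, so its spherical diameter is $O(\theta^n)$ too. Finally, $\log J_a=\delta\log|a'|$ is smooth near $\Lambda$.
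\end{pf}

\begin{lem}\label{ergodic}
Let $\nu$ be a H\"older measure.
\begin{enumerate}
\item There is $c_0>0$ such that $\nu(wb)\geq c_0\,\nu(w)$ for every word $w$ and every letter $b$ with $wb$ reduced.
\item The algebra $\pi_\nu(\FA)$ is irreducible, and $\pi_\nu(p_k)\to1$ strongly.
\end{enumerate}
\end{lem}

\begin{pf}
Let $u=a_1\ldots a_n$. We have $J_u(x)=\prod_iJ_{a_i}(a_{i+1}\cdots a_nx)$. For $x\notin\Lambda(a_n^{-1})$, the $i$-th argument has its first $n-i$ letters prescribed. So the oscillation of $\log J_u$ on $\Lambda\smallsetminus\Lambda(a_n^{-1})$ is bounded independently of $u$. It follows that
\begin{equation}\label{distortion}
C_1^{-1}\nu(Z)\leq \nu(uZ)/\nu(u)\leq C_1\nu(Z)\qquad\text{for } Z\subset\Lambda\smallsetminus\Lambda(a_n^{-1}).
\end{equation}
Taking $Z=\Lambda(b)$ gives {\em 1}. In turn {\em 1} gives $\nu(a^{k+1})\leq(1-c_0)\nu(a^k)$, so $\pi_\nu(p_k)\to1$.

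A nonzero projection commuting with $\pi_\nu(\FA)$ commutes with ${\rm C}(\Lambda)$, so it is multiplication by the characteristic function of a set of positive measure. Let $Z$ be the complement of this set. If $u$ and $v$ have the same length and the same last letter, commutation with $S_uS_v^*$ says that $u^{-1}(Z\cap\Lambda(u))$ and $v^{-1}(Z\cap\Lambda(v))$ agree almost everywhere. By \eqref{distortion}, the relative measures of $Z$ in $\Lambda(u)$ and in $\Lambda(v)$ then differ by a factor at most $C_1^2$.

Given $\eta>0$, martingale convergence provides a cylinder $\Lambda(w)$ in which $Z$ has relative measure at most $\eta$. The relative measure is at most $\eta/c_0^2$ for each extension of $w$ by two letters, and these extensions realize all last letters. Hence $\nu(Z)\leq C_1^2\eta/c_0^2$. Thus $\nu(Z)=0$.
\end{pf}

\subsection{A Haar basis}

We use a basis of the kind that appears in \cite{CoMa} and \cite{KS}. Put $e_w=\nu(w)^{-1/2}\chi_w$. For each letter $c$, fix an ordering $b_1,\ldots,b_{2g-1}$ of $\Sigma\smallsetminus\{c^{-1}\}$ with $b_1=c$. If $w$ ends with $c$, the Gram--Schmidt procedure applied to $e_w,e_{wb_1},\ldots,e_{wb_{2g-2}}$ yields vectors
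$$ e_w,\ \psi_{w,1},\ \ldots,\ \psi_{w,2g-2}, $$
all supported in $\Lambda(w)$. The $e_a$ form an orthonormal basis of $E_1\cL$, and the $\psi_{w,j}$ with $|w|=n$ form an orthonormal basis of $E_{n+1}\cL$. We call their union the {\em Haar basis}. The subspace $\cV$ is spanned by the $e_a$ and the $\psi_{a^n,1}$.

Define partial isometries $\sigma_a$ by $\sigma_a\psi_{w,j}=\psi_{aw,j}$ when $aw$ is reduced, and by $\sigma_a=0$ on the other basis vectors. Their matrices do not depend on $\nu$.

\begin{prop}\label{haar}
For a H\"older measure $\nu$, the operators $K_a=\pi_\nu(S_a)-\sigma_a$ satisfy
$$ \|E_mK_aE_n\|=O(\theta^{\max(m,n)}). $$
In particular they are compact.
\end{prop}

\begin{pf}
Let $aw$ be reduced, with $|w|=n$. The unit vector $S_ae_w$ is a positive multiple of $J_{a^{-1}}^{1/2}\chi_{aw}$. The H\"older condition therefore gives
\begin{equation}\label{ew}
\|S_ae_w-e_{aw}\|=O(\theta^n).
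\end{equation}
Let $\xi_w$ be the vector with entries $\langle e_w,e_{wb}\rangle=(\nu(wb)/\nu(w))^{1/2}$. As $S_a$ is isometric on functions supported in $\Lambda(w)$, \eqref{ew} gives $|\xi_{aw}-\xi_w|=O(\theta^n)$.

The coordinates of $\psi_{w,j}$ with respect to the $e_{wb}$ are smooth functions of $\xi_w$, and these functions depend only on the last letter of $w$. By Lemma \ref{ergodic}, $\xi_w$ stays in a compact subset of the open positive orthant, on which these functions are Lipschitz. Applying \eqref{ew} to the words $wb$, we get
$$ \|S_a\psi_{w,j}-\psi_{aw,j}\|=O(\theta^n),\qquad \|S_a^*\psi_{aw,j}-\psi_{w,j}\|=O(\theta^n). $$
The second estimate follows from the first by applying $S_a^*$. In each estimate, the errors for distinct $w$ of length $n$ have disjoint supports. Moreover $S_a$ and $\sigma_a$ both kill $\psi_{w,j}$ when $w$ begins with $a^{-1}$, and their adjoints both kill it when $w$ does not begin with $a$. Hence $\|K_aE_n\|$ and $\|K_a^*E_n\|$ are $O(\theta^n)$.
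\end{pf}

\subsection{Spectral triple and $K$-homology}

Let $Y$ be a set of words of a common length $r$. Define a symmetry $F_Y$ of $\cL$ to be $+1$ on the vectors $\psi_{w,2}$ such that $w$ ends with a word of $Y$, and $-1$ on all other vectors of the Haar basis. Put
$$ D_Y=N\oplus F_Y(N-1). $$
Then $D_\emptyset=D$ and $|D_Y|=|D|$. Also $D_Y=D$ on $\cV\oplus\cV$.

\begin{thm}\label{existence}
Let $\nu$ be a H\"older measure, for instance the Patterson--Sullivan measure of any Schottky group of rank $g\geq2$.
\begin{enumerate}
\item For each $Y$, the data $(\Oalg,\cH,D_Y)$ form a regular spectral triple. In particular $(\OA,\cH,D)$ is a spectral triple. The trace of $e^{-t|D|}$ is finite exactly when $t>\log(2g-1)$.
\item Every class in $K^1(\OA)\cong\Z^g\oplus\Z/(g-1)$ is represented by some $D_Y$.
\end{enumerate}
\end{thm}

\begin{pf}
{\em 1.} The rank of $E_1$ is $2g$, and that of $E_n$ is $2g(2g-2)(2g-1)^{n-2}$ for $n\geq2$. This gives the compactness of the resolvent and the statement on the trace.

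By Proposition \ref{haar}, $K_a$ and $K_a^*$ map $\cL$ into the domain of every power of $N$, and $N^kK_aN^k$ is bounded for all $k$. The operators $\sigma_a$ and $\sigma_a^*$ preserve these domains, and
$$ [N,\sigma_a]=\sigma_a,\qquad [F_Y(N-1),\sigma_a]=F_Y\sigma_a+[F_Y,\sigma_a](N-1). $$
The matrix of $[F_Y,\sigma_a]$ has finitely many nonzero entries, and $F_Y$ commutes with $N$. So $[D_Y,S_a]$ is bounded, and so are all iterated commutators of $|D|$ with $S_a$ and with $[D_Y,S_a]$. These properties pass to adjoints and products.

{\em 2.} We use the isomorphism $K^1(\OA)={\rm Ext}(\OA)\cong\Z^\Sigma/(1-A)\Z^\Sigma$ of Cuntz and Krieger \cite[\S5]{CK}. Suppose an extension is given on a Hilbert space $\oplus_aH_a$, with all $H_a$ infinite dimensional, by Fredholm operators $\oplus_{b\neq a^{-1}}H_b\to H_a$ lifting the $S_a$. Then its class is, up to a global sign, the vector of their indices.

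The class of $D_Y$ is the extension obtained by compressing to its positive spectral subspace. The summand $\cL\oplus0$ contributes zero. For $Y\neq\emptyset$, split the $+1$ eigenspace of $F_Y$ as $\oplus_aH_a$ according to the first letter of $w$. By Proposition \ref{haar}, the $\sigma_a$ lift the compressions of the $S_a$. This is a Toeplitz extension of the type used in \cite{KP} and \cite{GoMe}.

The map $\sigma_a:\oplus_{b\neq a^{-1}}H_b\to H_a$ is an isometry. Its cokernel has dimension $m_a$, the number of words of $Y$ that begin with $a$. For $r$ large, any prescribed vector $(m_a)$ of positive integers occurs. Such vectors meet every class, since $A-1$ multiplies $(1,\ldots,1)$ by $2g-2>0$.
\end{pf}

\subsection{Archimedean factors}

The computation of \cite[Proposition 6.8]{CM} now applies at every Archimedean place. The Archimedean cohomology in degree one is $\oplus_{p\leq0}H^1(X(\C),\R(p))$, with an operator $\Phi$ that acts as $p$ on the $p$-th summand. Any basis of $H^1(X(\C),\R)$ identifies its complexification with $0\oplus\cV$, and $\Phi$ with the restriction of $D_Y$. No convergence of Poincar\'e series is needed for this. Write $\det_\infty$ for the zeta-regularized determinant and $\Gamma_\C(s)=(2\pi)^{-s}\Gamma(s)$.

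\begin{cor}
For every Schottky uniformization and every $Y$,
$$ {\det}_\infty\Big(\frac{s-D_Y}{2\pi}\,\Big|\,0\oplus\cV\Big)^{-1}=\Gamma_\C(s)^{2g}, $$
which is the local factor of $H^1(X)$ at a complex place. At a real place, restriction to the invariants of the real Frobenius gives the local factor $\Gamma_\C(s)^g$.
\end{cor}

\begin{pf}
The eigenvalues of $D_Y$ on $0\oplus\cV$ are $0,-1,-2,\ldots$, each with multiplicity $2g$. On the invariants the multiplicity is $g$. By Lerch's formula, the regularized product of the numbers $(s+n)/2\pi$, $n\geq0$, is $\Gamma_\C(s)^{-1}$.
\end{pf}

\section{Homogeneity with prescribed eigenspaces.}\label{sec3}

In this section we conjugate one represented copy of $\OA$ onto another by a block diagonal unitary. The key step, Proposition \ref{factor}, writes a unitary compact perturbation of the identity as the product of a unitary of $\FA$ and a block diagonal unitary, with control of commutators. No words occur in this section, and $u,v,w$ denote unitaries.

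Let $\cK$ be the compact operators on a Hilbert space $\cL$, and let $\cU$ be the group of unitaries in $1+\cK$. Let $B\subset\FA$ be the closure of $\cup_kp_k\FA p_k$. For a sequence $Q=(Q_i)$ of mutually orthogonal finite rank projections, put
$$ {\rm diag}(x)=\sum_iQ_ixQ_i,\qquad \kappa(x)=x-{\rm diag}(x). $$
Both maps are bounded and ultraweakly continuous, and they preserve $\cK$. Let $G$ be the group of unitaries that commute with each $Q_i$ and are the identity on the kernel of $\sum Q_i$. It is a countable product of finite dimensional unitary groups, so it is a compact metrizable group in the strong topology.

\begin{defn}
A unital representation $\pi$ of $\OA$ on $\cL$ is {\em adapted} to $Q$ if $\pi(\FA)$ is irreducible, $\pi(p_k)\to1$ strongly, and $\kappa(\pi(b))\in\cK$ for all $b\in B$.
\end{defn}

If $\pi$ is adapted to $Q$ and $u\in\cU$, then $\pi$ is adapted to $uQu^*$, since $u^*\pi(b)u-\pi(b)$ is compact. We fix a representation $\pi$ adapted to $Q$ and put
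$$ L(x)=\max_{a\in\Sigma}\|[x,\pi(S_a)]\|. $$
For $x\in\OA$ we write $L(x)$ for $L(\pi(x))$, which does not depend on $\pi$. For unitaries, $L(u^*)=L(u)$ and $L(uv)\leq L(u)+L(v)$.

\subsection{Factorization of unitaries}

The first lemma uses convexity in the manner of Arveson's construction of quasicentral approximate units \cite{Arv}.

\begin{lem}\label{linear}
For $h=h^*\in\cK$ and $\eta>0$ there is $b=b^*\in B$ with
$$ \|b\|\leq\|h\|,\qquad L(b)<L(h)+\eta,\qquad \|\kappa(\pi(b)-h)\|<\eta. $$
\end{lem}

\begin{pf}
Let $\bar\pi$ be the normal extension of $\pi$ to $\OA^{**}$, which contains $\FA^{**}$. The kernel of $\bar\pi$ on $\FA^{**}$ is $(1-z)\FA^{**}$ for a central projection $z$ of $\FA^{**}$. By irreducibility, $\bar\pi$ maps $z\FA^{**}$ isomorphically onto ${\mathcal B}(\cL)$. Let $\hat h\in z\FA^{**}$ be the preimage of $h$.

The maps $x\mapsto S_axS_a^*$ and $x\mapsto S_a^*xS_a$ preserve $\FA^{**}$ and the kernel of $\bar\pi$. Applying them to $1-z$ gives $zS_a(1-z)=0=zS_a^*(1-z)$. So $z$ commutes with $S_a$, and $[\hat h,S_a]^*[\hat h,S_a]$ lies in $z\FA^{**}$. Since $\bar\pi$ is isometric there,
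\begin{equation}\label{lift}
\|[\hat h,S_a]\|=\|[h,\pi(S_a)]\|\leq L(h).
\end{equation}

Since $\pi(p_k)\to1$, we have $z\leq\sup_kp_k$, so $p_k\hat hp_k\to\hat h$ in the weak$^*$ topology. By Kaplansky's density theorem, $\hat h$ is therefore a weak$^*$ limit of elements $b=b^*\in B$ with $\|b\|\leq\|h\|$.

In the Banach space $\cK\oplus\bigoplus_a\OA$, consider the convex set of all vectors
$$ \Big(\kappa(\pi(b)-h),\ \big([b,S_a]-y_a\big)_{a\in\Sigma}\Big), $$
where $b=b^*\in B$, $\|b\|\leq\|h\|$, $y_a\in\OA$ and $\|y_a\|\leq L(h)$. Let $b$ tend to $\hat h$ and $y_a$ to $[\hat h,S_a]$ in the weak$^*$ topology, which \eqref{lift} permits. Then these vectors tend to zero weakly, because the weak topology of $\cK$ is the ultraweak one. By the Hahn--Banach theorem, zero lies in the norm closure of the set.
\end{pf}

For $u\in\cU$, define
$$ \ell(u)=\inf\int_0^1L(h_t)\,dt . $$
The infimum is over all piecewise continuous families $h_t=h_t^*\in\cK$ such that the solution of $\dot u_t=ih_tu_t$, $u_0=1$, has $u_1=u$. Every $u\in\cU$ equals $e^{ih}$ for some $h=h^*\in\cK$, so $\ell(u)<\infty$. If $\|u-1\|\leq\eta\leq1$, one can take $\|h\|\leq2\eta$, and then $\ell(u)\leq4\eta$. Concatenation of paths gives $\ell(uv)\leq\ell(u)+\ell(v)$.

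\begin{prop}\label{factor}
For $u\in\cU$ and $\eps>0$ there are a unitary $w\in\FA$ and an element $v\in G$ with $u=\pi(w)v$ and $L(w)\leq\ell(u)+\eps$.
\end{prop}

\begin{pf}
Take a path $u_t$ with generator $h_t$ as in the definition of $\ell(u)$, and let $0<\eta\leq1$. For each $t$, Lemma \ref{linear} applied to the family $u_tQu_t^*$ gives $b_t=b_t^*\in B$ with
$$ \|b_t\|<\|h_t\|+\eta,\qquad L(b_t)<L(h_t)+\eta,\qquad \|\kappa(k_t)\|<\eta, $$
where $k_t=u_t^*(\pi(b_t)-h_t)u_t$. On each closed interval of continuity of $h_t$ these conditions are open in $t$. So $b_t$ can be chosen to be a step function.

Solve $\dot w_t=ib_tw_t$ and $\dot v_t=i\,{\rm diag}(k_t)\,v_t$ with $w_0=1$ and $v_0=1$. Then $w_t$ is a unitary in $\FA$ and $v_t\in G$. Differentiating $w_t$ and $w_t^*S_aw_t$ gives
\begin{equation}\label{wbounds}
\|w_1-1\|\leq\int_0^1\|h_t\|\,dt+\eta,\qquad L(w_1)\leq\int_0^1L(h_t)\,dt+\eta .
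\end{equation}
The unitary $y_t=u_t^*\pi(w_t)$ satisfies $\dot y_t=ik_ty_t$. Hence the derivative of $v_t^*y_t$ is $iv_t^*\kappa(k_t)y_t$, which is compact and of norm less than $\eta$. Setting $u^{(1)}=y_1^*v_1$, we obtain
\begin{equation}\label{approx}
u=\pi(w_1)\,u^{(1)}\,v_1^*,\qquad u^{(1)}\in\cU,\qquad \|u^{(1)}-1\|\leq\eta .
\end{equation}

We remove the error by iteration. Suppose $u^{(j)}\in\cU$ satisfies $\|u^{(j)}-1\|\leq\eta_j=2^{1-j}\eta$. Write it as $e^{ih}$ with $\|h\|\leq2\eta_j$, and apply \eqref{wbounds} and \eqref{approx} to the path $e^{ith}$ with tolerance $\eta_{j+1}$. This gives
$$ u^{(j)}=\pi(w^{(j)})\,u^{(j+1)}\,v^{(j)},\qquad \|u^{(j+1)}-1\|\leq\eta_{j+1},\qquad \|w^{(j)}-1\|\leq3\eta_j, $$
with $v^{(j)}\in G$. It follows that $\|v^{(j)}-1\|\leq5\eta_j$. So the products $w=w_1w^{(1)}w^{(2)}\cdots$ and $v=\cdots v^{(2)}v^{(1)}v_1^*$ converge in norm, and $u=\pi(w)v$. Since $\|w-w_1\|\leq6\eta$, we get $L(w)\leq\int_0^1L(h_t)\,dt+13\eta$. It remains to choose a nearly optimal path and a small $\eta$.
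\end{pf}

\subsection{Almost central paths}

We recall Voiculescu's theorem \cite{Voi}. Let ${\mathcal E}\subset{\mathcal B}(\cL)$ be a separable unital ${\rm C}^*$-algebra, and let $\rho$ be a unital representation of ${\mathcal E}$ on $\cL_\rho$ that vanishes on ${\mathcal E}\cap\cK$. Then there are unitaries $Z_k:\cL\oplus\cL_\rho\to\cL$ with $\|Z_k(x\oplus\rho(x))Z_k^*-x\|\to0$ for all $x\in{\mathcal E}$.

We combine it with a device familiar from estimates of exponential length (\cf \cite{Ph}, \cite{Ror}).

\begin{lem}\label{length}
Let $(c_t)_{0\leq t\leq1}$ be a norm continuous path in $\cU$ with $c_0=1$ and $L(c_t)\leq\eps$ for all $t$. Then $\ell(c_1)\leq20\eps$.
\end{lem}

\begin{pf}
On a direct sum of copies of $\cL$, define $L$ and $\ell$ by the corresponding multiple of $\pi$. We first show that $\ell(d\oplus d^*)\leq10\eps$ whenever $d\in\cU$ and $L(d)\leq\eps$.

Let $R_t=e^{tJ}$ be the group of scalar $2\times2$ rotations that turns through one right angle in time $1$, so that $\|J\|<5/3$. With $\Delta=d\oplus1$, the path $u_t=\Delta R_t\Delta^*R_t^*$ joins $1$ to $d\oplus d^*$, and
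$$ \dot u_tu_t^*=\Delta J\Delta^*-u_tJu_t^* . $$
This operator is compact. Since $L(u_t)\leq2\eps$, it satisfies $L(\dot u_tu_t^*)\leq(2\eps+4\eps)\|J\|\leq10\eps$. Running these paths simultaneously gives the same bound for direct sums of such blocks and identities.

Given $0<\eta\leq1$, choose $1=d_0,d_1,\ldots,d_n=c_1$ on the given path with $\|d_j-d_{j-1}\|\leq\eta$. On $\cL^{2n}$ put
\begin{align*}
X_1&=(d_n\oplus d_n^*)\oplus(d_{n-1}\oplus d_{n-1}^*)\oplus\cdots\oplus(d_1\oplus d_1^*),\\
X_2&=1\oplus(d_{n-1}\oplus d_{n-1}^*)\oplus\cdots\oplus(d_1\oplus d_1^*)\oplus1 .
\end{align*}
Then $\|X_1X_2-c_1\oplus1\|\leq\eta$, where $1$ acts on $\cL^{2n-1}$. Hence $\ell(c_1\oplus1)\leq20\eps+4\eta$.

Apply Voiculescu's theorem to ${\mathcal E}=\pi(\OA)+\cK$ and $\rho(\pi(x)+k)=\pi(x)^{\oplus(2n-1)}$. In norm,
$$ Z_k\,\pi(S_a)^{\oplus2n}Z_k^*\to\pi(S_a),\qquad Z_k(c_1\oplus1)Z_k^*\to c_1 . $$
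Conjugating any fixed path from $1$ to $c_1\oplus1$ by $Z_k$, and letting $k\to\infty$, shows that $\ell(c_1)\leq\ell(c_1\oplus1)$. Now let $\eta\to0$.
\end{pf}

\begin{cor}\label{step}
Every $x\in\cU$ belongs to $G\pi(w)$ for some unitary $w\in\FA$. If $x\in\cU\cap G\pi(w)$ and $(c_t)$ is as in Lemma \ref{length}, with $\eps>0$, then $xc_1\in G\pi(wz)$ for a unitary $z\in\FA$ with $L(z)\leq21\eps$.
\end{cor}

\begin{pf}
For the first claim, apply Proposition \ref{factor} to $x^*$. For the second, Lemma \ref{length} gives $\ell(c_1^*)\leq20\eps$. Proposition \ref{factor} for the family $x^*Qx$ then gives $c_1^*=\pi(z^*)\,x^*vx$, with $v\in G$ and $L(z)\leq21\eps$. Thus $xc_1=v^*x\,\pi(z)$.
\end{pf}

\subsection{Intertwining}

We need the following theorem of Dadarlat and Eilers \cite[\S 3]{DE} (see also \cite[\S 2]{BL}). Let $\pi$ and $\tilde\pi$ be faithful unital representations of a separable ${\rm C}^*$-algebra ${\mathcal A}$ on $\cL$, whose images contain no nonzero compact operator, and suppose that $\pi(x)-\tilde\pi(x)\in\cK$ for all $x$. If the class of the pair $(\pi,\tilde\pi)$ in $KK({\mathcal A},\C)$ is zero, then there is a norm continuous path $(u_t)_{t\geq0}$ of unitaries in $\C1+\cK$ with
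\begin{equation}\label{DE}
\lim_{t\to\infty}\|u_t\pi(x)u_t^*-\tilde\pi(x)\|=0\qquad\text{for all }x\in{\mathcal A}.
\end{equation}
Dividing by the scalar part, we may assume that $u_t\in\cU$.

\begin{thm}\label{homog}
Let $\pi$ and $\tilde\pi$ be representations of $\OA$ on $\cL$, both adapted to $Q$. Suppose that $\pi(\chi_a)=\tilde\pi(\chi_a)$ and $\pi(S_a)-\tilde\pi(S_a)\in\cK$ for all $a$. Then there are $v\in G$ and an automorphism $\alpha$ of $\OA$ with
$$ v\,\pi(x)\,v^*=\tilde\pi(\alpha(x))\qquad\text{for all }x\in\OA . $$
Moreover, $\alpha$ is a pointwise limit of conjugations by unitaries of $\FA$.
\end{thm}

\begin{pf}
The operator $y=\sum_a\tilde\pi(S_a)\pi(S_a)^*$ belongs to $\cU$, commutes with the $\pi(\chi_a)$, and satisfies $y\pi(S_a)=\tilde\pi(S_a)$. Write $y=e^{ih}$, with $h$ a compact self--adjoint function of $y$. For $0\leq s\leq1$, the operators $e^{ish}\pi(S_a)$ satisfy the Cuntz--Krieger relations. They give a homotopy from the pair $(\pi,\pi)$ to the pair $(\pi,\tilde\pi)$. So the $KK$-class vanishes, and we have a path $u_t\in\cU$ as in \eqref{DE}. Put
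$$ \eps(t)=\frac1{1+t}+\sup_{s\geq t}\,\max_a\|u_s\pi(S_a)u_s^*-\tilde\pi(S_a)\|, $$
which tends to zero. For $s\geq t$, the unitary $u_t^*u_s$ commutes with the $\pi(S_a)$ up to $2\eps(t)$. Likewise $u_tu_s^*$ commutes with the $\tilde\pi(S_a)$ up to $2\eps(t)$.

We now run a back and forth argument, as in \cite{FKK} and \cite{KOS}. We construct times $t_k\uparrow\infty$, elements $x_k,\tilde x_k\in\cU$ and unitaries $w_k,\tilde w_k\in\FA$ such that
\begin{equation}\label{induct}
\tilde x_k^*x_k=u_{t_k},\qquad x_k\in G\pi(w_k),\qquad \tilde x_k\in G\tilde\pi(\tilde w_k).
\end{equation}
Start with $t_0=0$, $x_0=u_0$, $\tilde x_0=1$, $\tilde w_0=1$, and $w_0$ from Corollary \ref{step}.

Given the data at stage $k$, choose $t_{k+1}\geq t_k+1$ so large that every unitary $z\in\OA$ with $L(z)\leq42\,\eps(t_{k+1})$ commutes up to $2^{-k}$ with the elements
\begin{equation}\label{finite}
S_a,\qquad w_k^*S_aw_k,\qquad \tilde w_k^*S_a\tilde w_k\qquad(a\in\Sigma).
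\end{equation}
This is possible because the $S_a$ generate $\OA$. Then put
\begin{align*}
x_{k+1}&=x_k\,u_{t_k}^*u_{t_{k+1}}, & w_{k+1}&=w_kz_k &&\text{if $k$ is even},\\
\tilde x_{k+1}&=\tilde x_k\,u_{t_k}u_{t_{k+1}}^*, & \tilde w_{k+1}&=\tilde w_kz_k &&\text{if $k$ is odd},
\end{align*}
leaving the other two unitaries unchanged. Corollary \ref{step}, applied to $\pi$ or to $\tilde\pi$, provides $z_k\in\FA$ with $L(z_k)\leq42\,\eps(t_k)$ such that \eqref{induct} holds at stage $k+1$.

The unitary that is multiplied by $z_{k+1}$ was left unchanged at the preceding step, so it is $w_k$ or $\tilde w_k$. Since $z_{k+1}$ commutes up to $2^{-k}$ with the elements \eqref{finite}, the sequences $w_kS_aw_k^*$ and $w_k^*S_aw_k$ are both Cauchy. Hence $\Ad w_k$ and $\Ad w_k^*$ converge pointwise to mutually inverse automorphisms $\beta$ and $\beta^{-1}$. In the same way $\Ad\tilde w_k$ converges to an automorphism $\tilde\beta$.

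Write $x_k=v_k\pi(w_k)$ and $\tilde x_k=\tilde v_k\tilde\pi(\tilde w_k)$, with $v_k,\tilde v_k\in G$. By \eqref{DE} and \eqref{induct}, for every $x\in\OA$,
$$ \|v_k\,\pi(w_kxw_k^*)\,v_k^*-\tilde v_k\,\tilde\pi(\tilde w_kx\tilde w_k^*)\,\tilde v_k^*\|\to0 . $$
As $G$ is compact, a subsequence of $\tilde v_k^*v_k$ converges strongly to some $v\in G$. In the limit, $v\pi(\beta(x))v^*=\tilde\pi(\tilde\beta(x))$. Take $\alpha=\tilde\beta\beta^{-1}=\lim_k\Ad(\tilde w_kw_k^*)$.
\end{pf}

\section{Independence of the curve.}\label{sec4}

We now apply Theorem \ref{homog} to the eigenspaces of the Dirac operator. From here on, a tilde marks the objects attached to a second measure or a second Schottky datum.

\begin{thm}\label{flex}
Let $\nu$ and $\tilde\nu$ be H\"older measures on $\Lambda$, and let $Y$ be a set of words of a common length. There are a unitary $U:\cL\to\tilde\cL$ and an automorphism $\alpha$ of $\OA$ with the following properties.
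\begin{enumerate}
\item $U\pi_\nu(x)U^*=\pi_{\tilde\nu}(\alpha(x))$ for all $x\in\OA$.
\item $UNU^*=\tilde N$ and $UF_YU^*=\tilde F_Y$. Hence $U\oplus U$ carries $D$ to $\tilde D$ and $D_Y$ to $\tilde D_Y$.
\item $U$ sends each vector of the Haar basis of $\cV$ to the corresponding vector of $\tilde\cV$.
\end{enumerate}
\end{thm}

\begin{pf}
Let $W:\cL\to\tilde\cL$ be the unitary that matches the two Haar bases. It satisfies {\em 2} and {\em 3}, and it intertwines the operators $\sigma_a$ and $\chi_a$. Put $\pi=\pi_\nu$ and $\tilde\pi=W^*\pi_{\tilde\nu}(\cdot)W$. Then $\pi(\chi_a)=\tilde\pi(\chi_a)$, and $\pi(S_a)-\tilde\pi(S_a)$ is compact by Proposition \ref{haar}.

Let $Q$ consist of the projections onto the joint eigenspaces of $N$ and $F_Y$ in $\cV^\perp$. We check that $\pi$ and $\tilde\pi$ are adapted to $Q$. By Lemma \ref{ergodic}, only the condition on $B$ remains.

The algebra $B$ lies in the closed span of the $S_uS_v^*$ with $|u|=|v|$ and with neither $u$ nor $v$ a power of a letter. Modulo $\cK$, both representations send such an element to $\sigma_u\sigma_v^*$, where $\sigma_u$ is the product of the $\sigma_a$ along $u$. This operator sends $\psi_{vw,j}$ to $\psi_{uw,j}$ when $w$ is a word with $vw$ and $uw$ reduced, and it kills the other basis vectors. The two vectors $\psi_{vw,j}$ and $\psi_{uw,j}$ lie in $\cV^\perp$ and in the same eigenspace of $N$. They lie in the same eigenspace of $F_Y$ once $|w|$ is at least the length of the words of $Y$. So $\kappa(\sigma_u\sigma_v^*)$ has finite rank, as required.

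Theorem \ref{homog} gives $\alpha$ and a unitary $V\in G$ with $V\pi(x)V^*=\tilde\pi(\alpha(x))$. The elements of $G$ commute with $N$ and $F_Y$ and fix $\cV$ pointwise. Take $U=WV$.
\end{pf}

\begin{cor}\label{genus}
The dynamical spectral triples $(\OA,\cH,D)$ of two Schottky data are unitarily equivalent if and only if the two groups have the same rank. Each is equivalent to the combinatorial triple defined by the uniform measure $\nu_0$.
\end{cor}

\begin{pf}
The kernel of $D$ has dimension $2g$, so the rank is an invariant. If the ranks agree, a bijection $\Sigma\to\tilde\Sigma$ that respects inverses identifies the groups and their limit sets. Now apply Lemma \ref{PSholder} and Theorem \ref{flex}.
\end{pf}

\begin{rem}{\rm
A unitary equivalence preserves every subalgebra that is defined in terms of the triple. Examples are the algebra of all elements with bounded commutator with $D$, and its subalgebra of smooth elements. So Corollary \ref{genus} holds for these algebras too. It also holds for the alternative sign proposed in \cite[Remark 6.3]{CM}, which exchanges the two copies of $\cL$, since $U\oplus U$ commutes with this exchange.}
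\end{rem}

\section{Recovering the curve.}\label{sec5}

We now show that the subalgebra $\Oalg$ restores all the information lost in Corollary \ref{genus}. We first locate the locally constant functions inside it. We then show that an equivalence which respects them comes from a M\"obius transformation or its complex conjugate.

\subsection{Locally constant functions}

\begin{lem}\label{circle}
Let $q_1$ and $q_2$ be Hermitian forms that are positive on $\Lambda$. If $q_1/q_2$ is constant on a cylinder, then it is constant on $\Lambda$. In particular, for $\gamma\neq1$ the function $|\gamma'|$ is not constant on any cylinder.
\end{lem}

\begin{pf}
Suppose a nonzero form $q_1-cq_2$ vanishes on $\Lambda(w)$. Its zero set is infinite, so it is a circle. For a letter $a$, extend $w$ to a word $u$ ending with $a^{-1}$. Then $\Lambda\smallsetminus\Lambda(a)=u^{-1}\Lambda(u)$ also lies on a circle. Any two of the sets $\Lambda\smallsetminus\Lambda(a)$ have infinitely many points in common. So all these circles coincide, and the form vanishes on $\Lambda$. For the last claim, $|\gamma'|$ is less than $1$ at one fixed point of $\gamma$ and greater than $1$ at the other.
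\end{pf}

\begin{lem}\label{diagonal}
For $\nu=\mu$, an element $x\in\Oalg$ maps $\cP$ into $\cP$ if and only if $x$ is a locally constant function.
\end{lem}

\begin{pf}
Locally constant functions preserve $\cP$. Conversely, write $x=\sum T_\gamma\phi_\gamma$, and suppose that $\phi_\eta\neq0$ for some $\eta\neq1$. Only countably many points have nontrivial stabilizer. So there is a cylinder $\Lambda(w)$ on which $\phi_\eta$ is a nonzero constant, and whose translates by the elements $\gamma$ in the sum are disjoint. On $\eta\Lambda(w)$, the vector $x\chi_w$ is a nonzero multiple of $|(\eta^{-1})'|^{\delta/2}$. By Lemma \ref{circle} it is not locally constant.
\end{pf}

\subsection{Rigidity}

\begin{thm}\label{rigid}
For two Schottky data $(\Gamma,\Sigma,\mu)$ and $(\tilde\Gamma,\tilde\Sigma,\tilde\mu)$, the following are equivalent.
\begin{enumerate}
\item There is a unitary $U:\cH\to\tilde\cH$ with $U|D|U^*=|\tilde D|$ that conjugates one algebra $\Oalg$ onto the other.
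\item There is a unitary $U:\cH\to\tilde\cH$ with $U|D|U^*=|\tilde D|$ that conjugates one algebra $\OA$ onto the other, and ${\rm C}(\Lambda)$ onto ${\rm C}(\tilde\Lambda)$.
\item There is a conformal or anticonformal automorphism $f$ of $\P^1(\C)$ with $f\Sigma f^{-1}=\tilde\Sigma$ and $f_*\mu=\tilde\mu$.
\end{enumerate}
In this case $U$ can be chosen to intertwine $D$ and $\tilde D$, and the two Riemann surfaces are conformally or anticonformally equivalent.
\end{thm}

The proof uses the passage from diagonal preserving isomorphisms to orbit equivalences (\cf \cite{Mat}) and an argument on block codes in the spirit of \cite{BFK}. It concludes with Sullivan's cross ratio method \cite{Su2} and an argument of Schoenberg \cite{Sch}. We give each step in full.

\medskip

\begin{pf}
If {\em 3} holds, then $\phi\mapsto\phi\circ f^{-1}$ on both copies of $\cL$ satisfies {\em 1} and {\em 2} and intertwines the Dirac operators. Also $f$ descends to the Riemann surfaces.

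Assume {\em 1} or {\em 2}. By Lemma \ref{ergodic}, the commutant of $\OA$ on $\cH$ is $M_2(\C)$. Since $|D|=N\oplus(N-1)$, the projection onto $0\oplus\cL$ is the only projection $e$ in this commutant such that $|D|+e$ commutes with the whole commutant. So $U$ restricts to a unitary $U:\cL\to\tilde\cL$ between the first summands, with $UNU^*=\tilde N$. In particular $g=\tilde g$ and $U\cP_n=\tilde\cP_n$. By Lemma \ref{diagonal}, {\em 1} implies {\em 2}. It remains to deduce {\em 3} from {\em 2}.

\smallskip

\noindent{\em Step 1: an isomorphism of trees.} There is a homeomorphism $h:\Lambda\to\tilde\Lambda$ with $U\phi U^*=\phi\circ h^{-1}$ for $\phi\in{\rm C}(\Lambda)$. A continuous function preserves $\cP_n$ exactly when it belongs to $\cP_n$. So $h$ maps $\Lambda(w)$ onto $\tilde\Lambda(h(w))$, where $w\mapsto h(w)$ is a bijection of words that preserves length and prefixes. Computing $\langle\phi\cdot1,1\rangle$ on both sides gives
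\begin{equation}\label{hmu}
h_*\mu=|U1|^2\,\tilde\mu .
\end{equation}
The function $U1$ belongs to $\tilde\cP_1$, and it has no zeros because $\mu$ has full support.

\smallskip

\noindent{\em Step 2: orbit equivalence.} Fix $a\in\Sigma$. Let $\sum_\eta y_\eta T_\eta$ be the Fourier series of the unitary $y=UT_aU^*$ in ${\rm C}(\tilde\Lambda)\rtimes\tilde\Gamma$. The $y_\eta$ are continuous, and $\sum_\eta|y_\eta|^2=1$ pointwise. For $\phi\in{\rm C}(\tilde\Lambda)$ we have $y\phi=(\phi\circ ha^{-1}h^{-1})\,y$, and hence
$$ y_\eta\cdot(\phi\circ\eta^{-1})=y_\eta\cdot(\phi\circ ha^{-1}h^{-1}). $$
So $ha^{-1}h^{-1}=\eta^{-1}$ on the open set $\{y_\eta\neq0\}$, and these sets cover $\tilde\Lambda$.

By compactness there is $k\geq1$ with the following property. For each letter $a$ and each word $w$ with $|w|\geq k$, some $\eta\in\tilde\Gamma$ of length less than $k$ satisfies $h(ax)=\eta h(x)$ on $\Lambda(w)$. If $aw$ is reduced, then $h(aw)$ is the reduced form of $\eta h(w)$, and it has the same last letter as $h(w)$.

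\smallskip

\noindent{\em Step 3: a relabeling of generators.} For $|w|\geq k$, let $\lambda(w)$ be the last letter of $h(w)$. By Step 2 it depends only on the last $k$ letters of $w$. Since $h$ is an isomorphism of trees,
\begin{equation}\label{followers}
\{\lambda(wb):\ wb\text{ reduced}\}=\tilde\Sigma\smallsetminus\{\lambda(w)^{-1}\}.
\end{equation}
If $\lambda$ depends only on the last $m\geq2$ letters, then the left side depends only on the last $m-1$ letters of $w$, and therefore so does $\lambda(w)$. By descent, $\lambda(w)=\tau(c)$ for a map $\tau:\Sigma\to\tilde\Sigma$, where $c$ is the last letter of $w$. By \eqref{followers}, $\tau$ is injective on the complement of each letter. So it is bijective, and $\tau(c^{-1})=\tau(c)^{-1}$.

Thus $\tau$ defines an isomorphism $\Gamma\to\tilde\Gamma$ and, letter by letter, an equivariant homeomorphism $f:\Lambda\to\tilde\Lambda$. For $|w|=k$ we have
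\begin{equation}\label{piecewise}
h=\eta_w\circ f\ \text{ on }\Lambda(w),\qquad \eta_w=h(w)\tau(w)^{-1}\in\tilde\Gamma .
\end{equation}

\smallskip

\noindent{\em Step 4: the map $f$ extends to the sphere.} By \eqref{hmu} and \eqref{piecewise}, $(f^{-1})_*\tilde\mu=\varrho\,\mu$ for a positive continuous function $\varrho$. Comparing Jacobians gives
$$ |\tau(\gamma)'|(fx)^{\tilde\delta}=|\gamma'|(x)^\delta\,\varrho(\gamma x)/\varrho(x). $$
By \eqref{mvt}, the continuous function
$$ \frac{\tilde d(fx,fy)^{2\tilde\delta}}{\varrho(x)\,\varrho(y)\,d(x,y)^{2\delta}} $$
on pairs of distinct points of $\Lambda$ is $\Gamma$-invariant. The endpoints of a doubly infinite reduced word that contains every word have a dense orbit, so this function is constant.

Choose M\"obius coordinates in which a point $x_0\in\Lambda$ and its image $fx_0$ are both at infinity. Then $|x-y|$ is a constant multiple of $d(x,y)/(d(x,x_0)d(y,x_0))$, and likewise for $\tilde d$. The factors $\varrho(x)$ and $\varrho(y)$ cancel in these quotients, and we obtain
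$$ |fx-fy|=C\,|x-y|^s\qquad\text{for }x,y\in\Lambda\smallsetminus\{x_0\},\qquad s=\delta/\tilde\delta . $$

We claim that $s=1$. If not, we may assume $s<1$, after replacing $f$ by its inverse. Take four distinct points $x_j$ and real numbers $c_j$, not all zero, with $\sum c_j=0$ and $\sum c_jfx_j=0$. Then $\sum c_jc_l|fx_j-fx_l|^2=0$. On the other hand, for $0<s<1$,
$$ |x|^{2s}=C_s\int_{\R^2}\big(1-\cos\langle x,\xi\rangle\big)\,|\xi|^{-2-2s}\,d\xi $$
with $C_s>0$. Therefore
$$ \sum_{j,l}c_jc_l|x_j-x_l|^{2s}=-C_s\int_{\R^2}\Big|\sum_jc_je^{i\langle x_j,\xi\rangle}\Big|^2|\xi|^{-2-2s}\,d\xi<0, $$
a contradiction. So $s=1$, and $f$ extends to a similarity of the plane, possibly reversing orientation. The M\"obius transformations $f\gamma f^{-1}$ and $\tau(\gamma)$ agree on $\tilde\Lambda$, so they are equal. This proves $f\Sigma f^{-1}=\tilde\Sigma$.

\smallskip

\noindent{\em Step 5: the measures agree.} Use $f$ to identify the two groups, so that $f$ and $\tau$ become identity maps. Both $(\eta_w)_*\mu$ and $\tilde\mu$ are Patterson--Sullivan measures of $\Gamma$, for two Hermitian forms. Their relative density is a constant times the $\delta$-th power of a ratio of these forms. It is constant on $\Lambda(h(w))$ by \eqref{hmu} and \eqref{piecewise}. Lemma \ref{circle} gives $(\eta_w)_*\mu=\tilde\mu$.

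By the same lemma, no element $\gamma\neq1$ preserves $\mu$. So all the $\eta_w$ equal a single element $\eta$. Then $\eta w=h(w)$ has length $k$ for every word $w$ of length $k$, which forces $\eta=1$. Hence $\mu=\tilde\mu$.
\end{pf}

An Archimedean place is an embedding into $\C$ up to complex conjugation. So the only ambiguity left by Theorem \ref{rigid} is the one already present in the place. As the theorem uses only $|D|$, each of the triples $(\Oalg,\cH,D_Y)$ determines the curve as well.

\section{Further questions.}

\noindent{\it (i) Real structures.} We have worked with complex Hilbert spaces, and we have matched the arithmetic structure only on $\cV$. We do not know whether the unitary of Theorem \ref{flex} can be chosen to commute with complex conjugation of functions.

\medskip

\noindent{\it (ii) Intermediate algebras.} The triple determines the Schottky datum over $\Oalg$, and only the genus over the algebra of all smooth elements of $\OA$. The convexity argument of Lemma \ref{linear} gives no rate at which the elements $\alpha(S_a)$ are approximated by polynomials in the generators. It would be interesting to find the rate of approximation at which rigidity sets in.

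\end{document}
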